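# Periodic and hyperbolic quotients of fundamental groups of good complexifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fundamental group of a closed manifold $M$ with a good complexification is expected to be almost Abelian. Biswas, Mj and Parameswaran showed that it has no non-elementary cubulated hyperbolic quotient. We prove that a quotient of $\pi_1(M)$ is finite as soon as the meridians at infinity have finite order in it. Consequently $\pi_1(M)$ has no infinite periodic quotient, and all its homomorphisms to hyperbolic groups have virtually cyclic image. No linearity, residual finiteness or cubulation is assumed. Almost abelianity follows when the divisor at infinity is smooth; we do not prove it in general.

## 1. Introduction

Manifolds and varieties are connected, and a real variety is identified with its set of complex points. Unitary representations act on Hilbert spaces of arbitrary dimension. A group is *periodic* if all its elements have finite order.

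### 1.1. Motivation

A *good complexification* of a closed smooth manifold $M$ is a smooth affine variety $U$ over $\mathbb R$ such that $U(\mathbb R)$ is diffeomorphic to $M$ and the inclusion $U(\mathbb R)\subset U(\mathbb C)$ is a homotopy equivalence. Such varieties were studied by Kulkarni [Kul78] and Totaro [Tot03]. Totaro asked whether their existence forces $M$ to carry a metric of nonnegative curvature. In view of the Cheeger–Gromoll theorem, the group-theoretic part of this question is the following.

**Conjecture 1.1.** *If $M$ has a good complexification, then $\pi_1(M)$ is almost Abelian.*

The closest earlier results are these.

- Biswas and Mj [BM15] treated three-manifolds.
- Biswas, Mj and Parameswaran [BMP15] bounded the virtual first Betti number of $M$ by $\dim M$. Through the work of Agol and Wise, this excludes non-elementary hyperbolic groups that are CAT(0) cubulated, even as quotients.

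The second argument needs finite covers with large first Betti number. It therefore says nothing about hyperbolic groups with property (T), or about periodic groups.

### 1.2. Main results

Let $U$ be a smooth quasi-projective variety over $\mathbb R$, with complex conjugation $\sigma$. Fix a smooth projective compactification $X$ over $\mathbb R$ such that $D=X\setminus U=\sum_{i=1}^r D_i$ has simple normal crossings over $\mathbb C$. Let $\gamma_i\in\pi_1(U)$ be a meridian of $D_i$. For $m\ge1$, put
$$\Gamma_m=\pi_1(U)/\langle\!\langle\gamma_1^m,\dots,\gamma_r^m\rangle\!\rangle .$$

**Theorem 1.1.** *Suppose that $\sigma:U\to U$ is homotopic to the identity. Then $\Gamma_m$ is finite for every $m\geq 1$. In particular, this holds for every good complexification.*

We call a subgroup of a relatively hyperbolic group *non-elementary* if it contains a loxodromic element and is not virtually cyclic.

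**Corollary 1.1.** *Let $M$ have a good complexification.*

1. *Every periodic quotient of $\pi_1(M)$ is finite.*
2. *Every homomorphism from $\pi_1(M)$ to a hyperbolic group has virtually cyclic image.*
3. *More generally, let $G$ be a finitely generated group that is hyperbolic relative to residually finite subgroups. Then no homomorphism $\pi_1(M)\to G$ has non-elementary image.*

For example, $M$ has no map of nonzero degree onto a closed negatively curved manifold of dimension at least two. We also obtain one case of the conjecture itself.

**Corollary 1.2.** *Conjecture 1.1 holds if $X$ can be chosen with $D$ smooth.*

These results fall short of Conjecture 1.1. They leave open, for instance, an infinite simple quotient in which some meridian has infinite order.

### 1.3. Strategy and main idea of the proof

The group $\Gamma_m$ is the fundamental group of a compact Kähler orbifold $\mathcal X_m$ compactifying $U$. The proof has two ingredients.

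(a) If $\Gamma_m$ is infinite, then $\mathcal X_m$ carries a nonzero holomorphic form of positive degree with values in a unitary flat bundle.

(b) If $\sigma$ is homotopic to the identity, there is no such form.

For a compact Kähler manifold with $\chi(\mathcal O)\ne0$, statement (a) follows from Atiyah's $L^2$ index theorem, as in Gromov [Gro91] and Campana [Cam95]. For an orbifold, the $L^2$ index differs from $\chi(\mathcal O)$ by contributions of the isotropy groups, so that argument is not available. We use instead the zero-in-the-spectrum theorem of the recent preprint [OAI26], which is the one deep input of this paper.

Statement (b) extends the Hodge-theoretic observation underlying [Kul78, Tot03]: conjugation exchanges Hodge types while acting trivially on cohomology. We need it for coefficients of infinite rank, and we prove it directly by Stokes' theorem.

Section 2 proves (a). Section 3 proves (b) and deduces the main results.

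## 2. Holomorphic forms with unitary coefficients

### 2.1. Root orbifolds

Let $n=\dim X$, and let $\mathcal X_m$ be the root orbifold of order $m$ along each $D_i$. Where $D=\{z_1\cdots z_k=0\}$, a uniformizing chart has coordinates $w$ with $z_j=w_j^m$ for $j\le k$ and $z_j=w_j$ for $j>k$. Its group is $(\mathbb Z/m)^k$. Smooth forms on $\mathcal X_m$ are invariant smooth forms in these charts.

It is standard that $\mathcal X_m$ is a compact Kähler orbifold with $\pi_1^{\rm orb}(\mathcal X_m)=\Gamma_m$; see [OAI26, §2.2]. Fix a Kähler form $\omega$ on it. Since $X$ and $D$ are real and all the orders are equal, $\sigma$ extends to an antiholomorphic involution of $\mathcal X_m$.

A unitary representation $V$ of $\Gamma_m$ defines a flat Hermitian bundle on $\mathcal X_m$, also denoted by $V$. It is trivial as a flat bundle in each uniformizing polydisc. We write $d$ for its exterior differential.

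### 2.2. Existence of forms

**Theorem 2.1** ([OAI26, §3]). *Let $\mathcal X$ be a connected compact Kähler orbifold of dimension $n$. Let $Y\to\mathcal X$ be a connected normal orbifold covering with infinite deck group. Then, for some $p\in\{0,\dots,n\}$, zero belongs to the spectrum of the $L^2$ Dolbeault Laplacian $\Delta''$ on scalar $(p,0)$-forms on $Y$.*

The passage from low spectrum to forms with Hilbert coefficients is also used in [OAI26]. We include the version needed here.

**Proposition 2.1.** *If $\Gamma_m$ is infinite, there exist $p\ge1$, a unitary representation $V$ of $\Gamma_m$, and a nonzero smooth $V$-valued $(p,0)$-form $\alpha$ on $\mathcal X_m$ with $d\alpha=0$.*

*Proof.* Apply Theorem 2.1 to the universal orbifold covering $Y$.

We may assume that $p\ge1$. Indeed, suppose that zero lies in the spectrum on functions. Since $Y$ is complete and has infinite volume, it has no nonzero $L^2$ harmonic function. So for every $\varepsilon>0$ there is a nonzero function $f$ in the spectral subspace of $(0,\varepsilon]$. By the Kähler identities,
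$$\|\partial f\|^2=\langle\Delta''f,f\rangle>0,$$
and $\partial f$ lies in the corresponding spectral subspace of $(1,0)$-forms. Thus zero also lies in the spectrum for $p=1$.

Choose $(p,0)$-forms $\alpha_k$ on $Y$, of $L^2$ norm one, in the spectral subspace of $[0,1/k]$. Regard them as forms on $\mathcal X_m$ with values in $\ell^2(\Gamma_m)$. They satisfy
$$\|(\Delta'')^j\alpha_k\|_{L^2}\le1\quad(j\ge0),\qquad \|d\alpha_k\|_{L^2}^2\le 2/k .\tag{2.1}$$

In a uniformizing chart, the Laplacian acts separately on the coordinates of $\ell^2(\Gamma_m)$. Apply the interior elliptic and Sobolev estimates to each coordinate and sum their squares. This shows that $(\alpha_k)$ is bounded in every $C^j$ norm.

Fix a nonprincipal ultrafilter, and let $V$ be the corresponding Hilbert ultrapower of $\ell^2(\Gamma_m)$. It is a unitary representation of $\Gamma_m$. Define $\alpha(x)$ to be the class of the bounded sequence $(\alpha_k(x))$.

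By the uniform $C^j$ bounds and Taylor's formula, $\alpha$ is a smooth $V$-valued $(p,0)$-form, and $d\alpha$ is represented by $(d\alpha_k)$. The functions $|\alpha_k|^2$ and $|d\alpha_k|^2$ are bounded and equicontinuous on a compact space. Along the ultrafilter they therefore converge uniformly to $|\alpha|^2$ and $|d\alpha|^2$. Hence $\|\alpha\|_{L^2}=1$, and $d\alpha=0$ by (2.1). ∎

## 3. From complex conjugation to finiteness

### 3.1. Compactly supported representatives

Let $V$ be a unitary representation of $\Gamma_m$. We say that a smooth $V$-valued form on $\mathcal X_m$ *restricts to zero on $D$* if, in each uniformizing chart, its pullback to every coordinate hyperplane lying over $D$ vanishes.

**Lemma 3.1.** *Let $\beta$ be a closed smooth $V$-valued form on $\mathcal X_m$ that restricts to zero on $D$. Then $\beta=\beta_c+d\eta$, where $\eta$ is smooth on $\mathcal X_m$, and $\beta_c$ is smooth, closed and compactly supported in $U$.*

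*Proof.* Let $\mathcal A_D^\bullet$ be the complex of sheaves on $X$ of smooth $V$-valued orbifold forms that restrict to zero on $D$. Let $\mathcal A_0^\bullet$ be the subcomplex of forms vanishing near $D$. Both consist of fine sheaves, so it suffices to prove that the inclusion is a quasi-isomorphism.

The two complexes agree on $U$. At a point $x\in D$, the stalk of $\mathcal A_0^\bullet$ is zero, and we must show that the stalk of $\mathcal A_D^\bullet$ is exact.

Take a uniformizing polydisc centred at $x$, and trivialize $V$ by flat sections. The contraction $w\mapsto tw$ commutes with the isotropy group and preserves the coordinate hyperplanes. The homotopy operator of the Poincaré lemma, defined by a Hilbert-valued integral, therefore preserves $\mathcal A_D^\bullet$. This gives exactness in positive degrees. In degree zero, a closed germ is constant and vanishes at the origin, so it is zero. ∎

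### 3.2. The vanishing theorem

**Proposition 3.1.** *Suppose that $\sigma:U\to U$ is homotopic to the identity. Let $V$ be a unitary representation of $\Gamma_m$, and let $\alpha$ be a closed smooth $V$-valued $(p,0)$-form on $\mathcal X_m$ with $p\ge1$. Then $\alpha=0$.*

*Proof.* Choose a smooth homotopy from $\mathrm{id}_U$ to $\sigma$. Parallel transport along it defines a flat unitary isomorphism $\tau:\sigma^*V\to V$ over $U$.

In a uniformizing polydisc, both flat bundles are trivial, and the complement of the coordinate hyperplanes is connected. So $\tau$ is constant there, and it extends to $\mathcal X_m$. As $\sigma$ is antiholomorphic,
$$\alpha'=\tau(\sigma^*\alpha)$$
is a closed smooth $V$-valued form of type $(0,p)$ on $\mathcal X_m$. The homotopy formula gives a smooth $V$-valued form $\xi$ on $U$ such that
$$\alpha-\alpha'=d\xi\qquad\text{on }U.\tag{3.1}$$
We will need no information on the growth of $\xi$ near $D$.

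Put $\beta=\alpha\wedge\omega^{n-p}$. This form is closed and has type $(n,n-p)$, so its pullback to any complex hypersurface vanishes. By Lemma 3.1, $\beta=\beta_c+d\eta$.

Let $\{\cdot,\cdot\}$ be the pairing given by the wedge product and the Hermitian product of $V$, conjugate-linear in the second variable. Then
$$\int_{\mathcal X_m}\{\alpha-\alpha',\beta\}
=\int_U\{d\xi,\beta_c\}+\int_{\mathcal X_m}\{\alpha-\alpha',d\eta\}=0.$$
Both terms vanish by Stokes' theorem. For the first, $\beta_c$ is closed and compactly supported in $U$. For the second, $\alpha-\alpha'$ is closed and $\mathcal X_m$ is compact.

The form $\{\alpha',\beta\}$ has antiholomorphic degree $n+p>n$, so it is zero. It follows that
$$0=\int_{\mathcal X_m}\{\alpha,\alpha\}\wedge\omega^{n-p}
=c_{n,p}\int_{\mathcal X_m}|\alpha|^2\,\omega^n$$
with a constant $c_{n,p}\ne0$. Hence $\alpha=0$. ∎

### 3.3. Final step of the proof of the main results

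*Proof of Theorem 1.1.* If $\Gamma_m$ were infinite, Proposition 2.1 would give a form that Proposition 3.1 excludes.

Now let $U$ be a good complexification. Let $\iota:U(\mathbb R)\to U$ be the inclusion and $\rho$ a homotopy inverse. Since $\sigma\iota=\iota$, we have $\sigma\simeq\sigma\iota\rho=\iota\rho\simeq\mathrm{id}_U$. So the hypothesis holds. ∎

For Corollary 1.1 we use three facts about a finitely generated group $G$ that is hyperbolic relative to subgroups $P_1,\dots,P_s$. Two elements are *commensurable* if they have conjugate nonzero powers.

- **(F1)** A non-elementary subgroup contains infinitely many loxodromic elements that are pairwise non-commensurable in $G$ [AMO07, §3].
- **(F2)** Each loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$. For finitely many pairwise non-commensurable loxodromic elements, these subgroups can be added to the peripheral collection [Osi06].
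- **(F3)** There is a finite set $\mathcal F\subset G\setminus\{1\}$ with the following property. If $N_j\lhd P_j$ and $N_j\cap\mathcal F=\emptyset$ for all $j$, then each $P_j/N_j$ injects into $G/\langle\!\langle N_1,\dots,N_s\rangle\!\rangle$ [Osi07, Theorem 1.1].

*Proof of Corollary 1.1.* Identify $\pi_1(M)$ with $\pi_1(U)$. There are finitely many $\gamma_i$, so any quotient in which they all have finite order is a quotient of some $\Gamma_m$. By Theorem 1.1, such a quotient is finite. This proves (1).

For (3), suppose that $\varphi:\pi_1(U)\to G$ has non-elementary image $H$. Let $g_1,\dots,g_k$ represent the commensurability classes of those $\varphi(\gamma_i)$ that are loxodromic. By (F1), there is a loxodromic element $h\in H$ commensurable with none of them. By (F2), $G$ is hyperbolic relative to
$$P_1,\dots,P_s,\quad E(g_1),\dots,E(g_k),\quad E(h).$$

Let $\mathcal F$ be given by (F3) for this collection. The groups $P_j$ and $E(g_j)$ are residually finite, so each has a normal subgroup of finite index avoiding $\mathcal F$. In $E(h)$, choose the trivial subgroup. Let $\overline G$ be the quotient of $G$ by the normal closure of the chosen subgroups.

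Each $\varphi(\gamma_i)$ has finite order, or is conjugate into some $P_j$, or has a nonzero power conjugate into some $E(g_j)$. In every case its image in $\overline G$ has finite order. The image of $H$ in $\overline G$ is therefore finite. But $E(h)$ injects into $\overline G$ by (F3), so this image contains an element of infinite order. This contradiction proves (3).

Statement (2) is the case of an empty peripheral collection, since a subgroup of a hyperbolic group is either virtually cyclic or non-elementary. ∎

*Proof of Corollary 1.2.* If $n\le1$, then $M$ is a point or a circle, so assume $n\ge2$.

Since $U$ is affine, Morse theory for a strictly plurisubharmonic exhaustion builds $U$, up to homotopy, from a neighbourhood of infinity by attaching cells of dimension at least $n$. Hence the unit normal circle bundle $S$ of $D$ is connected, and $\pi_1(S)\to\pi_1(U)$ is surjective.

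The fibre class is central in $\pi_1(S)$, so the meridian $\gamma_1$ is central in $\pi_1(U)$. By Theorem 1.1 with $m=1$, the cyclic subgroup it generates has finite index. ∎
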